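# Exact growth of all derivatives of iterates of one-dimensional diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dinamarca Opazo and Navas computed $\lim\|Df^n\|/n^2$ for $C^2$ interval diffeomorphisms with only parabolic fixed points, and asked for the maximal growth of higher derivatives. For every $C^r$ interval diffeomorphism ($r\ge2$) with no hyperbolic repelling fixed point, and every $k\le r$, we prove that $n^{-2k}(D^kf^n)\circ f^{-n}$ converges uniformly to an explicit function. This strengthens their theorem and answers their question. We also obtain exact asymptotics at degenerate fixed points and below class $C^2$. On the circle we prove the bound $O(n^{2k})$, uniformly in the rotation number, and $o(n^{2k})$ when the rotation number is irrational.

## 1. Introduction

All diffeomorphisms preserve orientation, and $\|\cdot\|$ is the supremum norm.

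Let $f\ne\mathrm{id}$ be a diffeomorphism of $[0,1]$. A *component* is a connected component $I$ of $[0,1]\setminus\mathrm{Fix}(f)$, and $r_I$ denotes its topologically repelling endpoint. If $\log Df$ has bounded variation and $Df(r_I)=1$, Szekeres' formula
$$X_I(y)=\lim_{n\to\infty}Df^n(y_n)\,\big(f(y_n)-y_n\big),\qquad y_n=f^{-n}(y),\tag{1}$$
defines a continuous nowhere vanishing vector field on $I$. We recall the proof in §3. If $f$ is $C^2$, this is the unique $C^1$ vector field on $I\cup\{r_I\}$ with time-one map $f$ [Sz, Ko].

### Previous results

Let $f$ be a $C^2$ interval diffeomorphism with only parabolic fixed points. Polterovich and Sodin [PS] proved that $\|Df^n\|=O(n^2)$. Borichev [Bo] and Watanabe [W1] obtained $o(n^2)$ when $D^2f$ vanishes at all fixed points. The most precise result is that of Dinamarca Opazo and Navas [DN]:
$$\lim_{n\to\infty}\frac{\|Df^n\|}{n^2}=\sup_I\ \tfrac12|D^2f(r_I)|\,\max_I|X_I|.\tag{2}$$
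They also proved $\|D^2f^n\|=O(n^5)$ and, in class $C^3$, $\|D^3f^n\|=O(n^7)$. Their Question 1 asks for the maximal growth of $\|D^kf^n\|$ and for the cases in which it is attained.

Below class $C^2$, upper bounds for $\|Df^n\|$ are given in [Bo, BM]. For a $C^2$ circle diffeomorphism without periodic points, Watanabe [W2] proved $\|Df^n\|=o(n^2)$.

### New results

Given constants $c_I\ge0$, define on each component $I$
$$Z=c_I|X_I|,\qquad \Phi_1=Z,\qquad \Phi_{k+1}=Z\cdot D\Phi_k,\tag{3}$$
and set $Z=\Phi_k=0$ on $\mathrm{Fix}(f)$. The existence of the derivatives involved is part of the statements below.

**Theorem A.** *Let $f\neq\mathrm{id}$ be a $C^r$ diffeomorphism of $[0,1]$, $r\ge2$, with $Df\le1$ at every fixed point. Put $c_I=\frac12|D^2f(r_I)|$. Then, for $1\le k\le r$,*
$$n^{-2k}\,(D^kf^n)\circ f^{-n}\longrightarrow\Phi_k\qquad\text{uniformly on }[0,1].$$
*In particular, with the convention $\sup\emptyset=0$,*
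$$\lim_{n\to\infty}\frac{\|D^kf^n\|}{n^{2k}}=\sup_{I:\,c_I>0}\ c_I^{\,k}\,\max_I\big|(X_ID)^{k-1}X_I\big|<\infty .$$
*This limit is positive if and only if $D^2f(r_I)\ne0$ for some component $I$.*

Taking norms for $k=1$ recovers (2). For $k\ge2$ the theorem answers both parts of Question 1 of [DN]. In particular, the sharp exponents for $k=2,3$ are $4$ and $6$.

Hyperbolic attracting fixed points are allowed. The hypothesis on fixed points cannot be weakened further, since without it every $\|D^kf^n\|$ grows exponentially (§5).

Theorem A is the case $\sigma=2$ of a more general statement.

**Theorem B.** *Let $f\ne\mathrm{id}$ be a $C^r$ diffeomorphism of $[0,1]$, $r\ge1$, such that $\log Df$ has bounded variation and $Df\le1$ at every fixed point. Let $\sigma>1$. Suppose that*
$$Q=\frac{(Df-1)^+}{|f-\mathrm{id}|^{1/\sigma}}$$
*is bounded on $[0,1]\setminus\mathrm{Fix}(f)$ and that, for each component $I$, $Q(x)$ has a limit $\kappa_I$ as $x\to r_I$ in $I$. Put $c_I=(\kappa_I/\sigma)^\sigma$. Then, for $1\le k\le r$,*
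$$n^{-k\sigma}(D^kf^n)\circ f^{-n}\longrightarrow\Phi_k\qquad\text{uniformly on }[0,1].$$
*Moreover, $\Phi_k\not\equiv0$ if and only if some $\kappa_I$ is positive.*

For example, this gives an asymptotic equivalent of every $\|D^kf^n\|$ for every real-analytic $f\ne\mathrm{id}$ of subexponential growth (Corollary 4).

The quantity that controls higher derivatives is
$$S_N=\sum_{i=0}^{N-1}Df^i .$$
For a circle diffeomorphism $f$, let $1=q_0\le q_1<q_2<\cdots$ be the finite or infinite sequence of continued fraction denominators of its rotation number. Put $\nu(N)=\max\{n:q_n\le N\}$.

**Theorem C.** *Let $r\ge2$ be an integer, let $\mathcal K$ be a compact set of $C^r$ circle diffeomorphisms, and let $\frac{\sqrt5-1}2<\lambda<1$. There is a constant $C$ such that every $f\in\mathcal K$ with no hyperbolic repelling periodic point satisfies, for all $N\ge1$ and $1\le k\le r$,*
$$\|S_N\|\le C\lambda^{\nu(N)}N^2,\qquad \|D^kf^N\|\le C\big(\lambda^{\nu(N)}N^2\big)^k .$$
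*In particular, every $C^r$ circle diffeomorphism with irrational rotation number satisfies $\|S_N\|=o(N^2)$ and $\|D^kf^N\|=o(N^{2k})$.*

So Watanabe's bound $o(N^2)$ holds for the whole sum $S_N$, whereas summing his estimate gives $o(N^3)$. The bound on the sum, the bounds for $k\ge2$, and the uniformity over all rotation numbers and periods are the new parts of Theorem C.

**Borrowed ideas.** The use of Glaeser's inequality [Gl] in this problem goes back to [Bo]. Lemma 1 is in the style of the Herman–Yoccoz estimates [Y]. Lemma 6 is a uniform variant of an estimate of Katznelson and Ornstein [KO], and we prove it by adapting Yoccoz's Schwarzian argument [Y] to class $C^2$. As in [W2], we treat the circle one continued fraction level at a time.

## 2. Three lemmas

The letters $C,c$ denote positive constants that may change from line to line. We write $A\asymp B$ for $cB\le A\le CB$.

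**Lemma 1.** *Let $f$ be a $C^r$ diffeomorphism of the interval or the circle, and put $\psi=\log Df$. For $1\le l\le r-1$ and $i,n\ge0$,*
$$|D^l(\psi\circ f^i)|\le C\,Df^i\,S_{i+1}^{\,l-1},\tag{4}$$
$$|D^{l+1}f^n|\le C\,Df^n\,S_n^{\,l},\tag{5}$$
*where $C$ depends only on $l$ and $\|\psi\|_{C^l}$.*

*Proof.* We use induction on $l$, noting that (5) is trivial for $l=0$. By the chain rule, $D^l(\psi\circ f^i)$ is a sum of a bounded number of terms
$$(D^p\psi)\circ f^i\cdot D^{l_1}f^i\cdots D^{l_p}f^i,\qquad l_s\ge1,\quad l_1+\dots+l_p=l.$$
By (5) for lower orders, each term is at most $C(Df^i)^pS_i^{\,l-p}$ in absolute value. Both $Df^i$ and $S_i$ are at most $S_{i+1}$, so (4) follows.

Summing (4) over $i<n$ gives $|D^j\log Df^n|\le CS_n^{\,j}$ for $1\le j\le l$. Finally, $D^{l+1}f^n=D^l\exp(\log Df^n)$ is $Df^n$ times a sum of a bounded number of products $\prod_sD^{l_s}\log Df^n$ with $\sum_s l_s=l$. This gives (5). ∎

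In the next two lemmas, $g$ is a $C^1$ diffeomorphism of $[0,1]$ or of $\mathbb R$, and $u=|g-\mathrm{id}|$.

**Lemma 2 (one-sided Glaeser inequality).** *If $Dg\le1$ at every fixed point, then for all $x$ and all $t>0$,*
$$Dg(x)-1\le\frac{u(x)}t+\sup_{|y-x|\le t}|Dg(y)-Dg(x)|.$$

*Proof.* After conjugating by a reflection, we may assume $g(x)\ge x$. It suffices to find $y\in[x-t,x]$ with $Dg(y)-1\le u(x)/t$. If this interval contains a fixed point, take that point. Otherwise the interval lies in the domain and $g>\mathrm{id}$ on it. The mean value theorem then gives $y$ with
$$Dg(y)-1=\frac{u(x)-u(x-t)}t\le\frac{u(x)}t.\qquad∎$$

**Lemma 3.** *Let $x_0$ be a non-fixed point, put $x_i=g^i(x_0)$ and $u_i=u(x_i)$, and let $W$ be an interval containing $x_0,\dots,x_b$. Suppose that on $W$ both the supremum norm and the variation of $\log Dg$ are at most $V$, and that*
$$Dg-1\le\Lambda u^{1/\sigma}\quad\text{on }W,$$
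*where $\sigma>1$ and $\Lambda\ge0$. Then, with $C=C(V,\sigma)$ and for $0\le i\le b$,*
$$e^{-V}u_i/u_0\le Dg^i(x_0)\le e^Vu_i/u_0,\tag{6}$$
$$1/u_0\le C\big(1/u_i+\Lambda^\sigma i^\sigma\big),\tag{7}$$
$$Dg^i(x_0)\le C(1+\Lambda^\sigma i^\sigma u_i),\qquad \sum_{i<b}Dg^i(x_0)\le C\big(b+\Lambda^\sigma b^\sigma|W|\big).\tag{8}$$

*Proof.* We have $u_i/u_0=Dg^i(\xi)$ for some $\xi$ between $x_0$ and $x_1$. The intervals between $x_j$ and $x_{j+1}$, $j<b$, lie in $W$ and have disjoint interiors. Hence $|\log Dg^i(\xi)-\log Dg^i(x_0)|\le V$, which is (6).

Put $\gamma=1/\sigma$. For $i<b$, write $u_{i+1}=Dg(\xi_i)u_i$ with $\xi_i$ between $x_i$ and $x_{i+1}$. Since $u$ is $(e^V-1)$-Lipschitz on $W$, we have $u(\xi_i)\le e^Vu_i$. The inequality $1-s^{-\gamma}\le\gamma(s-1)$ for $s>0$ now gives
$$u_i^{-\gamma}-u_{i+1}^{-\gamma}=u_i^{-\gamma}\big(1-Dg(\xi_i)^{-\gamma}\big)\le e^V\Lambda.\tag{9}$$
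Thus $u_0^{-\gamma}\le u_i^{-\gamma}+e^V\Lambda i$, and (7) follows by taking the power $\sigma$.

Together, (6) and (7) give the first bound in (8). The second follows because $\sum_{i<b}u_i=|x_b-x_0|\le|W|$. ∎

The point of (8) is that the sum obeys the same power bound as a single term. This saves the factor of $n$ that is lost in the estimates of [DN].

## 3. The interval

### Proof of Theorem B

Put $u=|f-\mathrm{id}|$, $\gamma=1/\sigma$, and
$$\Phi_{k,n}=n^{-k\sigma}(D^kf^n)\circ f^{-n},\qquad Z_n=\Phi_{1,n}=\frac{n^{-\sigma}}{Df^{-n}}.$$
The chain rule gives
$$\Phi_{k+1,n}=Z_n\cdot D\Phi_{k,n}\qquad(k<r).\tag{10}$$

**Step 1: a global bound.** Apply Lemma 3 with $W=[0,1]$ and $\Lambda=\sup Q$. It gives $S_n\le Cn^\sigma$ and $Z_n\le C(n^{-\sigma}+u)$ at all non-fixed points. These bounds also hold at fixed points, since $Df\le1$ there. By (5),
$$|\Phi_{k,n}|\le CZ_n\le C(n^{-\sigma}+u)\quad\text{on }[0,1].\tag{11}$$

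**Step 2: convergence of $Z_n$ inside a component.** Fix a component $I$, let $y$ range over a compact subset of $I$, and put $y_n=f^{-n}(y)$. Then $y_n\to r_I$ uniformly. Since $r_I$ is repelling on one side, $Df(r_I)\ge1$, and hence $Df(r_I)=1$.

Let $Y_n(y)=Df^n(y_n)u(y_n)$. Then $Y_{n+1}(y)/Y_n(y)=Df(y_{n+1})/Df(\xi)$ for some $\xi$ between $y_{n+1}$ and $y_n$. So $\sum_{n\ge N}|\log(Y_{n+1}/Y_n)|$ is at most the variation of $\log Df$ between $r_I$ and $y_N$. This tends to $0$ uniformly, because $\log Df$ is continuous and of bounded variation. Therefore (1) is well defined and $Y_n\to|X_I|>0$ uniformly.

Next put $\Delta(x)=u(x)^{-\gamma}-u(f(x))^{-\gamma}$. As in (9),
$$\Delta(x)=u(x)^{-\gamma}\big(1-Df(\xi)^{-\gamma}\big)$$
for some $\xi$ between $x$ and $f(x)$. As $x\to r_I$, we have $Df(\xi)\to1$ and $u(\xi)/u(x)\to1$. Consequently
$$\Delta(x)^+=(\gamma+o(1))\,Q(\xi)\longrightarrow\gamma\kappa_I .$$
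Now consider
$$\frac{u(y_n)^{-\gamma}}n=\frac{u(y)^{-\gamma}}n+\frac1n\sum_{i=1}^n\Delta(y_i).$$
If $\kappa_I>0$, then $\Delta=\Delta^+$ near $r_I$, so this expression tends uniformly to $\gamma\kappa_I$. If $\kappa_I=0$, the same conclusion follows from $\Delta\le\Delta^+$ and the positivity of the left side.

Hence $n^{-\sigma}/u(y_n)\to c_I$, and
$$Z_n(y)=Y_n(y)\,\frac{n^{-\sigma}}{u(y_n)}\longrightarrow Z(y)$$
locally uniformly on $I$.

**Step 3: convergence of derivatives inside a component.** By (6), $Df^{-i}(y)\le Cu(y_i)/u(y)$. Also $\sum_{i>N}u(y_i)=|y_N-r_I|$. So the series $\sum_iDf^{-i}$ converges locally uniformly on $I$.

With $\tilde\psi=\log Df^{-1}$ we have
$$\log Z_n=-\sigma\log n-\sum_{i<n}\tilde\psi\circ f^{-i}.$$
By (4) applied to $f^{-1}$, on each compact subset of $I$ we have $|D^l(\tilde\psi\circ f^{-i})|\le C\,Df^{-i}$ for $1\le l\le r-1$. Hence $D^l\log Z_n$ converges locally uniformly for these $l$.

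Each $D^lZ_n$ is $Z_n$ times a fixed polynomial in $D\log Z_n,\dots,D^l\log Z_n$, so it also converges locally uniformly. It follows that $Z$ is $C^{r-1}$ on $I$ and that $Z_n\to Z$ in $C^{r-1}_{\rm loc}(I)$. This argument includes the case $c_I=0$. By (10), $\Phi_{k,n}\to\Phi_k$ locally uniformly on $I$ for $k\le r$.

**Step 4: uniform convergence.** Passing to the limit in (11) gives $|\Phi_k|\le Cu$. Let $\varepsilon>0$. The set $\{u\ge\varepsilon\}$ is a compact subset of the union of the components, so convergence is uniform on it. On its complement,
$$|\Phi_{k,n}-\Phi_k|\le C(n^{-\sigma}+\varepsilon).$$
This proves uniform convergence on $[0,1]$.

**Step 5: non-vanishing.** If all $\kappa_I$ vanish, then $\Phi_k\equiv0$. Suppose $\kappa_I>0$. Then $0<Z\le Cu\le C\operatorname{dist}(\cdot,\partial I)$ on $I$. So a solution of $\dot y=Z(y)$ starting in $I$ exists and stays in $I$ for all time. It is bounded and non-constant, hence not a polynomial. Its $k$-th derivative is $\Phi_k(y(t))$, so $\Phi_k\not\equiv0$. ∎

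### Proof of Theorem A

We check the hypotheses of Theorem B with $\sigma=2$. Let $M=\|D^2f\|>0$. Lemma 2 with $t=\sqrt{u(x)/M}$ gives $Q\le2\sqrt M$.

Let $a=\frac12|D^2f(r_I)|$, and let $x\to r_I$ in $I$.

- If $a>0$, then $u(x)\sim a|x-r_I|^2$ and $Df(x)-1\sim2a|x-r_I|$. Hence $\kappa_I=2\sqrt a$.
- If $a=0$, fix $\varepsilon>0$ and take $t=\sqrt{u(x)/\varepsilon}$. For $x$ close to $r_I$, we have $|D^2f|\le\varepsilon$ within distance $t$ of $x$. Lemma 2 gives $Q(x)\le2\sqrt\varepsilon$. Hence $\kappa_I=0$.

In both cases $(\kappa_I/2)^2=a$. Finally, $|\Phi_k|=c_I^k\,|(X_ID)^{k-1}X_I|$ on $I$ when $c_I>0$. ∎

### Other exponents

**Corollary 4.** *Let $f$ be a $C^\infty$ diffeomorphism of $[0,1]$ such that, at every fixed point, $Df\le1$ and $f-\mathrm{id}$ is not infinitely flat. Write $|f(x)-x|\sim a_I|x-r_I|^{d_I+1}$ at $r_I$, and let $d=\min_Id_I$. Put $c_I=(d^{d+1}a_I)^{1/d}$ if $d_I=d$, and $c_I=0$ otherwise. Then for every $k\ge1$,*
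$$\lim_{n\to\infty}\frac{\|D^kf^n\|}{n^{k(1+1/d)}}=\|\Phi_k\|\in(0,\infty).$$

*Proof.* There are finitely many fixed points. Take $\sigma=1+1/d$. Near the attracting endpoint of a component we have $Df<1$, so $Q=0$. At $r_I$, Taylor's formula shows that $Q$ tends to $(d+1)a_I^{1/(d+1)}$ if $d_I=d$, and to $0$ otherwise. Apply Theorem B. ∎

The case $k=1$ without interior fixed points is [DN, Proposition 4.1].

**Corollary 5.** *Let $0<\beta\le1$. Suppose that $Df$ is $\beta$-Hölder, has bounded variation, and is at most $1$ at fixed points. Suppose that in each component, $Df(x)-1\sim(1+\beta)a_I|x-r_I|^\beta$ at $r_I$, with $a_I>0$. Then*
$$\lim_{n\to\infty}\frac{\|Df^n\|}{n^{1+1/\beta}}=\sup_I\ (\beta^{1+\beta}a_I)^{1/\beta}\max_I|X_I|<\infty .$$

*Proof.* Take $\sigma=1+1/\beta$. Lemma 2 with $t=u(x)^{1/(1+\beta)}$ shows that $Q$ is bounded. Since $u(x)\sim a_I|x-r_I|^{1+\beta}$, we get $\kappa_I=(1+\beta)a_I^{1/(1+\beta)}$. Apply Theorem B with $r=1$. ∎

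## 4. The circle: proof of Theorem C

All constants in this section depend only on $\mathcal K$, $r$ and $\lambda$. Let $F$ be the lift of $f$ with translation number $\alpha\in[0,1)$. Put
$$\varphi=D\log DF,\qquad A_j=D\log DF^j=\sum_{i<j}(\varphi\circ F^i)\,DF^i .$$
By compactness, the functions $\varphi$ have a common bound $K$ and a common increasing modulus of continuity $\omega$. We may assume $\omega(t)\ge t$.

### 4.1. Combinatorics and bounded distortion

This subsection is classical. We give the arguments because we need them for rational $\alpha$ too.

Set $\alpha_{-1}=1$, $\alpha_0=\alpha$, $(p_{-1},q_{-1})=(1,0)$ and $(p_0,q_0)=(0,1)$. For $n\ge0$, as long as $\alpha_n>0$, put $a_{n+1}=\lfloor\alpha_{n-1}/\alpha_n\rfloor$ and
$$\alpha_{n+1}=\alpha_{n-1}-a_{n+1}\alpha_n,\qquad (p_{n+1},q_{n+1})=a_{n+1}(p_n,q_n)+(p_{n-1},q_{n-1}).$$
Let $L$ be the index with $\alpha_L=0$, or $L=\infty$ if $\alpha$ is irrational. The $\alpha_n$ decrease strictly, and $q_n\alpha-p_n=(-1)^n\alpha_n$.

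We use two standard arithmetic facts, valid for $-1\le n<L$.

- We have $q_{n+1}\alpha_n+q_n\alpha_{n+1}=1$. Hence $\alpha_n\ge1/(2q_{n+1})$.
- The numbers $i\alpha-p$, with $0\le i<q_{n+1}$ and $p\in\mathbb Z$, are distinct. Consecutive ones differ by $\alpha_n$ or by $\alpha_n+\alpha_{n+1}$.

A lift with positive translation number lies strictly above the identity. Therefore
$$i\alpha-p<j\alpha-p'\quad\Longrightarrow\quad F^i-p<F^j-p'\ \text{ everywhere}.\tag{12}$$

Put $g_n=F^{q_n}-p_n$ and $m_n=|g_n-\mathrm{id}|$. Then $m_{-1}=1$, and $0<m_n\le1$ for $n<L$. Let $I_n(x)$ be the closed interval between $x$ and $g_n(x)$. Let $J_n(x)$ be the closed interval between $g_n^{-1}(x)$ and $g_n(x)$.

For the rest of this subsection, $-1\le n<L$. The gaps described above lie in $[\alpha_n,2\alpha_n)$. So (12) gives the following, where $0\le i<q_{n+1}$ and $p\in\mathbb Z$.

- **Packing.** No point lies in three of the intervals $F^i(I_n(x))-p$. Hence $\sum_{i<q_{n+1}}m_n(F^i(x))\le2$.
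- **Covering.** For every $z$, the intervals $F^i(J_n(z))-p$ cover $\mathbb R$.

By packing,
$$\delta_n:=\sup_{x}\ \max_{0\le j\le q_{n+1}}\int_{I_n(x)}|A_j|\ \le\ 2K.$$
This bounded distortion, applied to at most two blocks of $q_{n+1}$ iterates, gives
$$DF^j(x)\asymp\frac{m_n(F^j(x))}{m_n(x)}\quad(0\le j\le2q_{n+1}),\qquad S_{2q_{n+1}}\le\frac C{m_n}.\tag{13}$$

We next show that
$$\|\log Dg_{n+1}\|\le2\delta_n\le4K.\tag{14}$$
Write $g=g_{n+1}$ and choose $z$ with $Dg(z)=1$. For $y\in J_n(z)$ we have $|\log Dg(y)|\le\delta_n$. By (12), $g(y)\in J_n(y)$. Since $g$ commutes with $F$, for $0\le i<q_{n+1}$ we get
$$|\log Dg(F^i(y))-\log Dg(y)|=|\log DF^i(g(y))-\log DF^i(y)|\le\delta_n .$$
Covering now proves (14).

By (14), and since $Dg_{-1}=1$, the function $m_n$ is $C$-Lipschitz and $|J_n(x)|\le Cm_n(x)$. The relation $y\in J_n(x)$ is symmetric in $x$ and $y$, so
$$m_n(y)\asymp m_n(x)\qquad\text{for }y\in J_n(x).\tag{15}$$
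In particular, $J_n(x)$ contains all points within distance $c\,m_n(x)$ of $x$.

Finally, if $n+2<L$, then $\alpha_n>2\alpha_{n+2}$. By (12) and (14),
$$m_n\ge m_{n+2}+m_{n+2}\circ g_{n+2}\ge(1+e^{-4K})\,m_{n+2}.$$
Therefore
$$\|m_n\|\le C(1+e^{-4K})^{-n/2}.\tag{16}$$

### 4.2. The distortion tends to zero uniformly

**Lemma 6.** *There is a sequence of positive numbers $\eta_n\to0$, depending only on $\mathcal K$, such that for $-1\le n<L$,*
$$|A_j|\le\eta_n/m_n\quad(0\le j\le q_{n+1}),\qquad\|\log Dg_{n+1}\|\le\eta_n .$$

*Proof.* Put $t=\|m_n\|\le1$, $\mu=\min m_n$ and $\chi(x)=t^{-1}\int_x^{x+t}\varphi$. The function $\chi$ is periodic and $C^1$, and
$$|\chi|\le K,\qquad|\chi-\varphi|\le\omega(t),\qquad|D\chi|\le\omega(t)/t.$$
Let $b_i=(\chi\circ F^i)DF^i$ and $B_j=\sum_{i<j}b_i$. For $j\le2q_{n+1}$, (13) gives
$$\sum_{i<j}|b_i|\le\frac C\mu,\qquad\sum_{i<j}(DF^i)^2\le\frac{Ct}{\mu^2},\qquad|A_j-B_j|\le\frac{C\omega(t)}\mu .$$

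We have $Db_i=(D\chi\circ F^i)(DF^i)^2+b_iA_i$ and $B_j^2=\sum_{i<j}(b_i^2+2b_iB_i)$. Hence
$$DB_j-\tfrac12B_j^2=\sum_{i<j}\Big[\big(D\chi-\tfrac12\chi^2\big)\circ F^i\Big](DF^i)^2+\sum_{i<j}b_i(A_i-B_i).$$
The right side is at most $C\omega(t)/\mu^2$ in absolute value. At a point where the periodic function $|B_j|$ is largest, $DB_j=0$. Thus $\|B_j\|\le C\sqrt{\omega(t)}/\mu$, and so
$$\|A_j\|\le C\sqrt{\omega(t)}/\mu\qquad(j\le2q_{n+1}).$$

Choose $z$ with $m_n(z)=\mu$. By covering, any $x$ can be written as $F^i(y)-p$ with $y\in J_n(z)$ and $0\le i<q_{n+1}$. By (13) and (15), $DF^i(y)\asymp m_n(x)/\mu$. For $j\le q_{n+1}$, the chain rule then gives
$$|A_j(x)|=\frac{|A_{i+j}(y)-A_i(y)|}{DF^i(y)}\le\frac{C\sqrt{\omega(t)}}{m_n(x)} .$$
By (15), this implies $\delta_n\le C\sqrt{\omega(t)}$. Now apply (14), and bound $t$ by (16). ∎

### 4.3. One level of the continued fraction

**Lemma 7.** *Let $n$ be an integer with $0\le n\le L$.*

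*(a) If $b\ge1$ is an integer with $(b-1)\alpha_n\le\alpha_{n-1}$, then $S_{bq_n}\le Cb^2/m_{n-1}$.*

*(b) If $n<L$ and $\theta=\alpha_{n-1}/\alpha_n$, then $m_{n-1}/m_n\le C(\theta+\eta_{n-1}\theta^2)$.*

*Proof.* Write $g=g_n$, $u=m_n$, $\ell=m_{n-1}$ and $\eta=\eta_{n-1}$. By Lemma 6,
$$|Dg-1|\le C\eta,\qquad|D^2g|\le C\eta/\ell.$$
Since $f$ has no hyperbolic repelling periodic point, $Dg\le1$ at every fixed point of $g$. Lemma 2 and (15) give
$$Dg(x)-1\le\frac{u(x)}t+\frac{C\eta t}{\ell(x)}\qquad\text{for }0<t\le c\,\ell(x).$$
Where $0<u\le\eta\ell$, take $t=c\sqrt{u\ell/\eta}$. Where $u>\eta\ell$, use $Dg-1\le C\eta$. Where $u=0$, use $Dg\le1$. In all cases,
$$Dg-1\le C\sqrt{\eta u/\ell}.\tag{17}$$

Fix $x$, and let $W$ be the interval between $g_{n-1}^{-2}(x)$ and $g_{n-1}^2(x)$. By (15), $\ell\asymp\ell(x)$ on $W$ and $|W|\le C\ell(x)$. The variation of $\log Dg$ on $W$ is at most $4\delta_{n-1}\le8K$.

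Let $b$ be as in (a). Then $b\alpha_n<2\alpha_{n-1}$, so by (12) the points $x_i=g^i(x)$, $0\le i\le b$, lie in $W$. If $g(x)\neq x$, then (17) allows us to apply Lemma 3 with
$$\sigma=2,\qquad V=8K,\qquad\Lambda^2=C\eta/\ell(x).$$

(a) By (8), $\sum_{i<b}Dg^i(x)\le Cb^2$. This also holds if $g(x)=x$, since then $Dg(x)\le1$. By (13) at level $n-1$,
$$S_{bq_n}(x)=\sum_{i<b}Dg^i(x)\,S_{q_n}(x_i)\le\frac{Cb^2}{\ell(x)}.$$

(b) Take $b=\lfloor\theta\rfloor+1\le2\theta$. Since $b\alpha_n>\alpha_{n-1}$, (12) shows that $g_{n-1}^{-1}(x)$ lies between $x$ and $x_b$. Hence $\sum_{i<b}u(x_i)\ge c\,\ell(x)$, so $u(x_i)\ge c\,\ell(x)/b$ for some $i<b$. For this $i$, (7) gives
$$\frac1{u(x)}\le\frac{C(b+\eta b^2)}{\ell(x)}.\qquad∎$$

### 4.4. A lower bound for the closest returns

Iterating Lemma 7(b) directly would lose a constant at every level. We avoid this loss by grouping levels into blocks.

**Lemma 8.** *For $-1\le n<L$ we have $1/m_n\le C\lambda^n\alpha_n^{-2}$.*

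*Proof.* Fix $x$ and put $E_n=\alpha_n^2/m_n(x)$, so that $E_{-1}=1$. Lemma 7(b) gives a constant $C_1$ with
$$E_n\le C_1\Big(\frac{\alpha_n}{\alpha_{n-1}}+\eta_{n-1}\Big)E_{n-1}\qquad(0\le n<L).\tag{18}$$

Now let $0\le j\le n<L$, $\Theta=\alpha_j/\alpha_n$ and $b=\lfloor\Theta\rfloor+1\le2\Theta$. By (12), $I_j(x)$ is covered by $b$ intervals $g_n^i(I_n(x))$ with $|i|\le b$. By Lemma 6, each has length at most $e^{b\eta_{n-1}}m_n(x)$. Therefore
$$E_n\le2\Theta^{-1}e^{2\Theta\eta_{n-1}}E_j.\tag{19}$$

Let $\tau=(1+\sqrt5)/2$. Since $\lambda\tau>1$, there is an integer $T\ge2$ such that $R=\tau^{T-1}$ satisfies $6C_1/R\le\lambda^T$. From $\alpha_j\ge\alpha_{j+1}+\alpha_{j+2}$ we get by induction
$$\alpha_j/\alpha_{j+T}\ge R\qquad\text{whenever }j+T<L.$$

Choose $n_0\ge0$ such that $2R\eta_{n-1}\le\log(3/2)$ for all $n\ge n_0$. In particular, $\eta_{n-1}\le1/R$ for these $n$. By (18), $E_n\le C$ for $n\le n_0$. By (19),
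$$E_n\le3\,\frac{\alpha_n}{\alpha_j}\,E_j\qquad\text{if }n_0\le j\le n<L\text{ and }\alpha_j/\alpha_n<R.\tag{20}$$

Suppose that $j\ge n_0$ and that $j'<L$ is the first index with $\alpha_j/\alpha_{j'}\ge R$. Then $j<j'\le j+T$. Apply (20) up to $j'-1$, and then (18):
$$E_{j'}\le3C_1\Big(\frac{\alpha_{j'}}{\alpha_{j'-1}}+\frac1R\Big)\frac{\alpha_{j'-1}}{\alpha_j}\,E_j\le\frac{6C_1}R\,E_j\le\lambda^{j'-j}E_j .$$

Given $n$ with $n_0\le n<L$, start at $j=n_0$ and repeat the step $j\mapsto j'$ until $\alpha_j/\alpha_n<R$. At that point $0\le n-j<T$. By (20),
$$E_n\le3E_j\le3\lambda^{j-n_0}E_{n_0}\le C\lambda^n.\qquad∎$$

### 4.5. End of the proof

Let $n=\nu(N)$ and $b=\lceil N/q_n\rceil$, so that $N\le bq_n\le2N$. If $n<L$, then $N<q_{n+1}\le(a_{n+1}+1)q_n$, so $b-1\le a_{n+1}$. If $n=L$, then $\alpha_n=0$. In both cases Lemma 7(a) applies. Combining it with Lemma 8 and $\alpha_{n-1}\ge1/(2q_n)$ gives
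$$S_N\le\frac{Cb^2}{m_{n-1}}\le C\lambda^nb^2q_n^2\le C\lambda^nN^2 .$$
Moreover, $Df^N\le\|Df\|\,Df^{N-1}\le CS_N$. So (5) gives $|D^kf^N|\le CS_N^{\,k}$.

For the last assertion of Theorem C, take $\mathcal K=\{f\}$ and note that $\nu(N)\to\infty$ when $\alpha$ is irrational. ∎

## 5. Sharpness

For any $C^k$ diffeomorphism $h$ of the interval or the circle, the Landau–Kolmogorov interpolation inequality gives
$$\|Dh\|^k\le C_k\big(1+\|D^kh\|\big).\tag{21}$$

**The dynamical hypothesis.** If $f$ has a hyperbolic repelling periodic point, then $\|Df^n\|$ grows exponentially. By (21), so does every $\|D^kf^n\|$. Thus Theorems A and C cover all $C^r$ diffeomorphisms whose derivatives grow subexponentially under forward iteration.

**The bounds $o(n^{2k})$.** We use two known constructions.

- For every positive sequence $\varepsilon_n\to0$, Borichev [Bo, Theorem 2] gives a $C^\infty$ interval diffeomorphism whose only fixed points are the endpoints, both infinitely flat, with $\max_\pm\|Df^{\pm n}\|\ge\varepsilon_nn^2$.
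- For every increasing unbounded positive sequence $\theta_n=o(n^2)$, Watanabe [W2, Theorem 2] gives an analytic circle diffeomorphism without periodic points such that $\limsup_n\max_\pm\|Df^{\pm n}\|/\theta_n\ge1/2$.

Apply (21) to the iterates of $f$ or of $f^{-1}$. It follows that, for each $k$, the bound $o(n^{2k})$ cannot be replaced by any fixed smaller rate. This holds both in the vanishing case of Theorem A and in the irrational case of Theorem C.

**The constant $\lambda$.** For the rotation by $(\sqrt5-1)/2$ we have $S_N=N$ and $q_n\asymp\tau^n$. Taking $N=q_n$ shows that the bound on $S_N$ in Theorem C fails for every $\lambda<(\sqrt5-1)/2$.
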